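\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic Domination]{Stochastic Domination: The Contact Process, Gaps and Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liggett and Steif that, on $Z^d$, any homogeneous product measure of density less than one lies below the upper invariant measure of the contact process once the infection rate is large. The proof uses no correlation inequality, no duality and no earlier survival estimate. One differentiation, for a finite Markov chain, bounds the tail of the gap that follows an infected site. We then show that a sequence with such gaps can be thinned to an independent one. Finally, we show that in one dimension the resulting density is optimal to first order.
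\end{abstract}

\maketitle

\section{Introduction}

A dependent random field that dominates a product measure of high density inherits many properties of that measure, among them percolation and exponential bounds for large vacant sets. For the contact process, such a comparison is the main result of Liggett and Steif (2006). Write $\nu_\rho$ for the product measure of density $\rho$, and $\overline\nu_\lambda$ for the upper invariant measure of the contact process with recovery rate $1$ and infection rate $\lambda$ per infected neighbor. Definitions are recalled in Section \ref{sec:line}.

\begin{thm}[Liggett and Steif]\label{thm:main}
Let $d\geq 1$ and $\rho<1$. If $\lambda$ is large enough, then on $Z^d$ the measure $\overline\nu_\lambda$ stochastically dominates $\nu_\rho$.
\end{thm}

The original proof rests on two substantial results. The first is the estimate of Holley and Liggett (1978), by which the probability of $n$ consecutive 0's decays at a fast exponential rate. The second is the downward FKG property of $\overline\nu_\lambda$, due to van den Berg, H\"aggstr\"om and Kahn (2006), which turns that rate into a bound on one sided conditional probabilities. Liggett (2006) gave a shorter proof of the second result, based on Harris' correlation theorem. The space--time versions of van den Berg and Bethuelsen (2018) and the discrete time version in the appendix of R\'ath and Valesin (2022) also go through the downward FKG property.

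The proof given here needs neither result. It begins with a general criterion. Suppose that $\eta(0),\eta(1),\ldots$ are $0,1$ valued random variables with $\eta(0)=1$. A {\sl word} is a string $w=w_0\cdots w_m$ of 0's and 1's with $w_0=1$, and we put
$$[w]=P\big(\eta(0)=w_0,\ldots,\eta(m)=w_m\big).$$
The word $w0^k$ is $w$ followed by $k$ zeros.

\begin{prop}\label{prop:thin}
Let $0<q<1$, and let $F_1,F_2,\ldots\geq 0$ satisfy $\sum_{k\geq 1}F_kq^{-k}\leq 1$. Suppose that
\begin{equation}\label{gap}
[w0^k]\leq F_k[w]\qquad\text{whenever } w=w_0\cdots w_m,\ \ w_m=1,\ \ 1\leq k\leq n-m.
\end{equation}
Then the distribution of $(\eta(1),\ldots,\eta(n))$ dominates $\nu_{1-q}$.
\end{prop}

The advantage of the inequalities (\ref{gap}) is that, for suitable $F_k$, they are preserved by the contact process, and this can be read off from the transition rates. The computation is the same for the asymmetric process on $Z$, in which a site is infected by its left neighbor at rate $a\geq 0$ and by its right neighbor at rate $b\geq 0$. Let $\overline\nu$ be its upper invariant measure, and let $\beta=a+b$.

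\begin{thm}\label{thm:line}
If $\beta\geq 18$, then $\overline\nu$ dominates $\nu_\rho$ for $\rho=1-4/(\beta-8)$.
\end{thm}

\noindent{\bf Remarks.} (1) Theorem \ref{thm:main} follows at once, for every $d$ and every $\rho<1$. The explicit density in Theorem 2.1 of Liggett and Steif (2006) is $1-4/\beta$, valid for $\beta\geq 4$. That bound has a wider range and exceeds ours by $O(\beta^{-2})$, and we do not recover it. Proposition \ref{prop:sharp} below shows that both bounds are optimal to first order.

(2) Several ideas are borrowed. Our $F_k$ are the Catalan weights that define the renewal measure of Holley and Liggett (1978). Thinning a field before conditioning on it is the method of Liggett, Schonmann and Stacey (1997). They thin independently, whereas we choose the deletion probabilities adaptively, so that the result is exactly a product measure. Spinka (2025) has a related domination theorem, for unions of independent random sets under an exponential moment condition. The proof of Proposition \ref{prop:gap} is a maximum principle argument of the usual kind, and the reduction from $Z^d$ to $Z$ is that of Liggett and Steif.

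\begin{prop}\label{prop:sharp}
Let $\rho^*$ be the largest $\rho$ such that $\overline\nu$ dominates $\nu_\rho$ on $Z$. Then $\beta(1-\rho^*)\to 4$ as $\beta\to\infty$.
\end{prop}

Proposition \ref{prop:thin} is proved in Section \ref{sec:thin}, and the two theorems in Section \ref{sec:line}. Section \ref{sec:sharp} contains the proof of Proposition \ref{prop:sharp}, which is not needed for either theorem.

\section{Gaps, Thinning and Domination}\label{sec:thin}

We write $\mu_1\geq\mu_2$, and say that $\mu_1$ dominates $\mu_2$, if there are random configurations $\eta\geq\zeta$ with respective distributions $\mu_1$ and $\mu_2$. This relation is transitive and is preserved under weak limits.

\medskip
\noindent{\sl Proof of Proposition \ref{prop:thin}:}
Let $U_1,\ldots,U_n$ be uniform on $[0,1]$ and independent of each other and of $\eta$. Define $\zeta\leq\eta$ by
$$\zeta(x)=\eta(x)\,1\big\{U_x\leq\theta_x\big(\zeta(1),\ldots,\zeta(x-1)\big)\big\},\qquad 1\leq x\leq n.$$
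We choose the functions $\theta_x$ one at a time so that $\zeta$ has distribution $\nu_{1-q}$.

Suppose that $(\zeta(1),\ldots,\zeta(x-1))$ already has this distribution. Fix $z\in\{0,1\}^{x-1}$, and for $0\leq m<x$ let $E_m$ be the event that $\zeta=z$ on $[1,m]$. This event is determined by $\eta(0),\ldots,\eta(m)$ and the $U$'s. Conditioning on these variables and using (\ref{gap}), we get
\begin{equation}\label{last}
P\big(E_m,\ \eta(m)=1,\ \eta\equiv 0\text{ on }[m+1,x]\big)\leq F_{x-m}P(E_m).
\end{equation}
Split the event $E_{x-1}\cap\{\eta(x)=0\}$ according to the last $m<x$ with $\eta(m)=1$. Since $\zeta\leq\eta$, a given $m$ can occur only if $z\equiv 0$ on $[m+1,x-1]$, and in that case $P(E_{x-1})=q^{x-m-1}P(E_m)$. Summing (\ref{last}) over these $m$ gives
$$P\big(\eta(x)=0\mid E_{x-1}\big)\leq\sum_{k\geq 1}F_kq^{1-k}\leq q.$$
Hence $\theta_x(z)=(1-q)/P(\eta(x)=1\mid E_{x-1})$ is at most 1. With this choice, $P(\zeta(x)=1\mid E_{x-1})=1-q$ for every $z$, which completes the induction. $\blacksquare$

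\section{The Contact Process}\label{sec:line}

The contact process on a graph is the spin system in which a 1 becomes a 0 at rate 1 (a recovery), and a 0 becomes a 1 at rate $\lambda$ times the number of neighboring 1's (an infection). In the asymmetric process on $Z$, the infection rate at $x$ is $a\eta(x-1)+b\eta(x+1)$ instead. The upper invariant measure is the limiting distribution of the process started from all 1's.

Fix $\beta=a+b\geq 18$, and set
$$\alpha=\beta-8,\qquad q=4/\alpha,\qquad F_k=C_k\alpha^{-k}\quad(k\geq 0),$$
where $C_k=\frac1{k+1}\binom{2k}{k}$ are the Catalan numbers. Then $F_0=1$ and $F_1=1/\alpha$. The Catalan recursion, the bound $C_{k+1}<4C_k$ and the identity $\sum_{k\geq 0}C_k4^{-k}=2$ become
\begin{equation}\label{cat}
\sum_{i+j=k-1}F_iF_j=\alpha F_k\quad(k\geq 1),\qquad F_{k+1}<qF_k,\qquad \sum_{k\geq 1}F_kq^{-k}=1.
\end{equation}
Run the asymmetric process on $\{1,\ldots,n\}$, with $\eta(0)$ and $\eta(n+1)$ frozen at 1. This is an irreducible finite Markov chain. Let $\pi_n$ be its stationary distribution.

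\begin{prop}\label{prop:gap}
For every $n\geq 1$, the measure $\pi_n$ satisfies (\ref{gap}).
\end{prop}

\noindent{\sl Proof:}
Start the chain from the product measure in which each site of $\{1,\ldots,n\}$ is 0 with probability $1/(2\alpha)$. Every state then has positive probability at all times. Let $[w]$ refer to the configuration at time $t$, and for each of the finitely many pairs $(w,k)$ in (\ref{gap}) put
$$D(w,k)=F_k[w]-[w0^k].$$
These are smooth functions of $t$, and they are positive at $t=0$ because $C_k\geq 1$. It suffices to show that they stay positive, since we may then let $t\to\infty$.

Suppose not, and consider the first time at which one of them vanishes, say $D(w,k)$ with $w=w_0\cdots w_m$. At that time $\frac d{dt}D(w,k)\leq 0$, while all the inequalities (\ref{gap}) still hold. (They also hold trivially when the run of 0's is empty or reaches the frozen site $n+1$.) We compute this derivative by adding up the contributions of the flips at each site $x\in[1,m+k]$. Flips elsewhere affect neither event.

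(a) {\sl The sites $0<x<m$.} The flip rate $c(x,w)$ is determined by the word, since both neighbors of $x$ lie in $[0,m]$. The word $w^x$ obtained by changing $w_x$ still ends in 1. So the contribution is
$$c(x,w^x)D(w^x,k)-c(x,w)D(w,k)\geq 0.$$

(b) {\sl The site $x=m$, if $m>0$.} Write $w=v1$. Recoveries contribute $-D(w,k)=0$. Infections can only increase $[w]$. They increase $[w0^k]$ only if $v$ ends in 1, and then at rate $a[v0^{k+1}]\leq aF_{k+1}[v]$. In that case we also have $[w]=[v]-[v0]\geq(1-F_1)[v]$. So the contribution is at least
$$-\frac{aF_{k+1}}{1-F_1}[w].$$

(c) {\sl The sites $m<x\leq m+k$.} These do not affect $[w]$. Recoveries increase $[w0^k]$ at total rate
$$\sum_{i+j=k-1}[w0^i10^j]\leq\sum_{i+j=k-1}F_j[w0^i1]\leq\sum_{i+j=k-1}F_jF_i[w]=\alpha F_k[w],$$
where we used $[w0^i1]\leq[w0^i]$. Infections occur only at the two ends of the run of 0's. They decrease $[w0^k]$ at total rate
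$$a[w0^k]+b[w0^k1]=\beta[w0^k]-b[w0^{k+1}]\geq(\beta F_k-bF_{k+1})[w],$$
since $[w0^k]=F_k[w]$.

Adding these, and using $F_{k+1}<qF_k$ and $q/(1-F_1)=4/(\beta-9)$, we obtain
$$\frac d{dt}D(w,k)\geq\Big((\beta-\alpha)F_k-\frac{\beta F_{k+1}}{1-F_1}\Big)[w]>\Big(8-\frac{4\beta}{\beta-9}\Big)F_k[w]\geq 0,$$
because $\beta\geq 18$. This is a contradiction. $\blacksquare$

\medskip
To pass to infinite volume we use three basic facts from Liggett (1985). Here $L$ denotes the generator.
\begin{enumerate}
\item[(i)] A probability measure $\mu$ with $\int Lf\,d\mu=0$ for every cylinder function $f$ is invariant (Chapter I, Sections 2 and 3).
\item[(ii)] The upper invariant measure dominates every invariant measure (Chapter III, Section 2).
\item[(iii)] Deleting edges from the graph stochastically decreases the upper invariant measure (the basic coupling of Chapter III, Section 1).
\end{enumerate}

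\medskip
\noindent{\sl Proof of Theorem \ref{thm:line}:}
By (\ref{cat}) and Propositions \ref{prop:thin} and \ref{prop:gap}, $\pi_n\geq\nu_{1-q}$. Translate $\pi_{2N+1}$ to $[-N,N]$ and put 1's at all other sites, to obtain a measure $\mu_N\geq\nu_{1-q}$ on $\{0,1\}^Z$. If $f$ depends only on the sites in $[-N,N]$, then $\int Lf\,d\mu_N=0$. So any weak limit point $\mu$ of the $\mu_N$ is invariant by (i), and (ii) gives $\overline\nu\geq\mu\geq\nu_{1-q}$. $\blacksquare$

\medskip
\noindent{\sl Proof of Theorem \ref{thm:main}:}
Keep only the edges of $Z^d$ that are parallel to the first axis. This leaves independent copies of the process on $Z$ with $a=b=\lambda$. By (iii) and Theorem \ref{thm:line}, $\overline\nu_\lambda\geq\nu_\rho$ whenever
$$\lambda\geq 9\qquad\text{and}\qquad\rho\leq 1-\frac2{\lambda-4}.\qquad\blacksquare$$

\section{The Best Constant}\label{sec:sharp}

The Catalan numbers also describe $\overline\nu$ itself when $\beta$ is large. This is why the argument above loses nothing to first order.

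\medskip
\noindent{\sl Proof of Proposition \ref{prop:sharp}:}
Theorem \ref{thm:line} gives $\limsup\beta(1-\rho^*)\leq 4$. For finite $A\subset Z$, let
$$g(A)=\overline\nu\{\eta\equiv 0\text{ on }A\},\qquad h(A)=\beta^{|A|}g(A).$$
Then $h(A)\leq[\beta(1-\rho^*)]^{|A|}$, so each $h(A)$ stays bounded as $\beta\to\infty$. Suppose that $A$ is nonempty and that its maximal intervals are $[l_i,r_i]$, $1\leq i\leq s$. Under $\overline\nu$, the event $\{\eta\equiv 0\text{ on }A\}$ is entered and left at equal rates:
$$\sum_{x\in A}\big[g(A\setminus\{x\})-g(A)\big]=\sum_{i=1}^s\big[\beta g(A)-ag(A\cup\{l_i-1\})-bg(A\cup\{r_i+1\})\big].$$
Multiplying by $\beta^{|A|-1}$ gives
$$s\,h(A)=\sum_{x\in A}h(A\setminus\{x\})+O(1/\beta).$$
By the Catalan recursion, $H(A)=\prod_{i=1}^sC_{r_i-l_i+1}$ satisfies the same equation without the error term. Since $h(\emptyset)=H(\emptyset)=1$, induction on $|A|$ shows that $h(A)\to H(A)$. Taking $A=[1,n]$, we find that $\liminf\beta(1-\rho^*)\geq C_n^{1/n}$ for every $n$. The right side tends to 4 as $n\to\infty$. $\blacksquare$

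\end{document}
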